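\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\m}{\mathsf m}

\begin{document}
\title{Sharp asymptotic expansions and classification\\ of solutions of nonlinear parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider solutions of $\partial_tu=\Delta u+F(x,t,u,\nabla u)$ in $\R^N$ that decay like the Gauss kernel and whose initial function has a finite moment of order $K\ge0$. Ishige and Kawakami approximated such a solution by profiles built from its moments at all times. We find the optimal error of their approximation. We then construct explicit profiles that depend only on finitely many constants, and show that these constants classify the solutions up to a relative error $o(t^{-K/2})$. A classification of this kind holds whenever the Lipschitz modulus of $F$ is integrable in time, and this condition is sharp. For the semilinear heat equation and the convection-diffusion equation with any real supercritical exponent $p$, we expand solutions of nonzero limit mass in self-similar terms to every order. For the semilinear heat equation we show that this can fail at zero mass unless $p$ is an odd integer.
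\end{abstract}

\section{Introduction}
We study a solution $u$ of the Cauchy problem
\begin{equation}\label{P}
\partial_tu=\Delta u+F(x,t,u,\nabla u)\quad\mbox{in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\varphi,
\end{equation}
where $N\ge1$ and $\varphi\in L^1_K:=L^1(\R^N,(1+|x|)^Kdx)$ with $K\ge0$. We suppose that $u$ and $\nabla u$ decay at least as fast as the Gauss kernel $G(x,t)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and its gradient. Let $\omega$ be a positive, nonincreasing, integrable function on $[0,\infty)$. Our condition on the Borel function $F$ is
\begin{equation}\tag{$F_\omega$}
\left\{\begin{array}{l}
F(x,t,0,0)=0,\mbox{ and for every $R>0$ there is $C_R$ such that}\\[3pt]
|F(x,t,y_1,\zeta_1)-F(x,t,y_2,\zeta_2)|\le C_R\,\omega(t)\big(|y_1-y_2|+(1+t)^{1/2}|\zeta_1-\zeta_2|\big)\\[3pt]
\mbox{whenever }|y_i|+(1+t)^{1/2}|\zeta_i|\le R(1+t)^{-N/2},\ i=1,2.
\end{array}\right.
\end{equation}
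When $\omega(t)=(1+t)^{-A}$ with $A>1$, we call this condition $(F_A)$ and put $\delta:=A-1$.

Under $(F_A)$, Ishige and Kawakami \cite[Theorem 4.1]{IK}, extending \cite{IIK,IK12}, constructed functions $U_0,U_1,\dots$ such that
\begin{equation}\label{old}
t^{\frac N2(1-\frac1q)}\|u(t)-U_n(t)\|_q=
\begin{cases}
O(t^{-K/2}+t^{-(n+1)\delta})&\mbox{if }2(n+1)\delta\ne K,\\
O(t^{-K/2}\log t)&\mbox{if }2(n+1)\delta=K.
\end{cases}
\end{equation}
They obtained $o(t^{-K/2})$ for integers $K<2(n+1)\delta$, and weighted $L^1$ estimates with a loss of $t^\sigma$, $\sigma>0$. Ishige, Kawakami and Kobayashi \cite{IKK} later removed this loss, and the restriction to integer $K$, from the underlying linear estimates. See \cite{IK21} for weighted $L^q$ estimates for fractional diffusion. The bound of \cite[Theorem 1.2]{IKK} for the Duhamel term is still logarithmic when $2(n+1)\delta=K$. Moreover, $U_n$ is built from the moments of $u$ at every time, so it cannot be computed without knowing the solution.

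The main examples are the semilinear heat equation and the convection-diffusion equation,
\begin{align}
\partial_tu&=\Delta u+\lambda|u|^{p-1}u,&&p>1+2/N,\label{SH}\\
\partial_tu&=\Delta u+a\cdot\nabla(|u|^{p-1}u),&&p>1+1/N,\label{CD}
\end{align}
where $\lambda\in\R$ and $a\in\R^N$. For \eqref{SH} we refer also to Kusaba and Ozawa \cite{KO1,KO2}. For \eqref{CD}, expansions with constant coefficients were found by Zuazua \cite{Z} and refined by Fukuda and Sato \cite{FS} and by Kusaba \cite{Ku}. These reach the relative order $t^{-1/2}$, that is, $K=1$. Kusaba points out that the lack of self-similarity of the profile in \cite{IK} obstructs proofs of optimality. For quadratic convection Yamamoto \cite{Y} computed several further terms, and Huang and Kusaba \cite{HK} recently found the leading term at zero mass. By a different route, Wayne \cite{W} derived expansions in inverse powers of $t$ for autonomous equations from invariant manifolds (see also \cite{GW}).

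This paper proves the following, for every real $K\ge0$.
\begin{itemize}
\item The error in \eqref{old} is $o(t^{-K/2})+O(t^{-(n+1)\delta})$ in all cases, in weighted $L^q$ norms and for the gradient too (Theorem~\ref{T1}). Neither term can be improved.
\item The $U_n$ can be replaced by explicit functions of $\binom{N+[K]}{N}$ constants. These constants determine $u$ up to $o(t^{-K/2})$, and all values occur (Theorem~\ref{T2}).
\item A classification by the same number of constants holds under $(F_\omega)$ alone (Theorem~\ref{T3}). The integrability of $\omega$ cannot be dropped.
\item Solutions of \eqref{SH} and \eqref{CD} with nonzero limit mass are sums of self-similar terms, with powers of $\log t$, up to $o(t^{-K/2})$ (Theorem~\ref{T4}). The order is not limited by the smoothness of $|u|^{p-1}u$. For \eqref{SH}, the condition on the mass can be dropped if and only if the nonlinearity is a polynomial (Theorems~\ref{T4} and~\ref{T5}).
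\end{itemize}

Several ideas are borrowed. The moment projection comes from \cite{IIK}, and Lemma~\ref{L1} is a version of estimates in \cite{DZ,IKK,IK21}. Section~3 adapts Levinson's asymptotic integration \cite{L} and the Lyapunov--Perron method, which \cite{W,GW} use in similarity variables. The recursion in Section~6 is modeled on Foias and Saut \cite{FoS}. For ordinary differential equations, Cao, Hoang and Kieu \cite{CHK} expand a nonsmooth nonlinearity around a nonzero leading term. Here the leading term is a Gaussian, which is not bounded away from zero, so we expand only explicit approximate solutions and compare them with $u$ through the Lipschitz bound.

Section~2 contains the notation and the linear estimates, and Section~3 describes the difference of two solutions. The main theorems are stated in Section~4 and proved in Section~5. Section~6 treats \eqref{SH} and \eqref{CD}. One lemma used there is proved in Section~7.

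\section{Notation and preliminary results}
\subsection{Notation and similarity variables}
We write $[k]$ for the integer part of $k$, $\|\cdot\|_q$ for the norm of $L^q(\R^N)$, ${\bf N}_0=\{0,1,\dots\}$, $e_1=(1,0,\dots,0)$ and $F[w]=F(x,t,w,\nabla w)$. For a multi-index $\alpha$ put
$$
g_\alpha(x,t):=\frac{(-1)^{|\alpha|}}{\alpha!}\partial_x^\alpha G(x,1+t),\qquad h_\alpha:=g_\alpha(\cdot,0).
$$
The integral $\int x^\beta g_\alpha\,dx$ equals $1$ if $\beta=\alpha$ and vanishes unless $\alpha\le\beta$. Hence, for $m\in{\bf N}_0$ and $f\in L^1_m$, there are unique numbers $M_\alpha(f,t)$, independent of $m\ge|\alpha|$, such that
$$
P_m(t)f:=f-\sum_{|\alpha|\le m}M_\alpha(f,t)g_\alpha(t)
$$
has vanishing moments up to order $m$. Put $\m_\alpha:=M_\alpha(\cdot,0)$, $Q_m:=P_m(0)$, $Q_{-1}:=I$ and $\Pi_m:=I-Q_m$. Let $E_d$ be the span of $\{h_\alpha\}_{|\alpha|=d}$, so that $E_d=\{0\}$ if $d\notin{\bf N}_0$.

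We use the variables
$$
\xi=x/\sqrt{1+t},\qquad\tau=\log(1+t),\qquad\hat w(\xi,\tau)=(1+t)^{N/2}w(x,t).
$$
The heat semigroup becomes
$$
S(\tau)f(\xi)=\int G(\xi-e^{-\tau/2}\eta,1-e^{-\tau})f(\eta)\,d\eta,
$$
with generator $L=\Delta+\frac12\xi\cdot\nabla+\frac N2$. The heat flow and dilations preserve the vanishing of moments up to a given order, and $g_\alpha$ solves the heat equation. Therefore $S(\tau)$ commutes with $Q_m$, and
\begin{gather*}
\hat g_\alpha=S(\tau)h_\alpha=e^{-|\alpha|\tau/2}h_\alpha,\qquad \m_\alpha(S(\tau)f)=e^{-|\alpha|\tau/2}\m_\alpha(f),\\
M_\alpha(w(t),t)=e^{|\alpha|\tau/2}\m_\alpha(\hat w(\tau)).
\end{gather*}
On the range of $\Pi_m$, the first formula defines $S(\tau)$ for $\tau<0$ too. We say that $z$ solves $z'=Lz+f$ on $[T,\infty)$, with source $f$, if
$$
z(\tau)=S(\tau-T)z(T)+\int_T^\tau S(\tau-s)f(s)\,ds,\qquad\tau\ge T.
$$

For $k\ge0$ let $Y_k$ and $X_k$ be the spaces with norms
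$$
\|f\|_{Y_k}=\|(1+|\xi|)^kf\|_1+\|(1+|\xi|)^kf\|_\infty,\qquad\|f\|_{X_k}=\|f\|_{Y_k}+\|\nabla f\|_{Y_k},
$$
and put $\E_k[w](t):=\|\hat w(\tau)\|_{X_k}$. This one quantity controls all the norms of interest:
\begin{equation}\label{norms}
t^{\frac N2(1-\frac1q)+\frac{j-l}2}\|(1+|x|)^l\nabla^jw(t)\|_q\le C\E_k[w](t)
\end{equation}
for $t\ge1$, $q\in[1,\infty]$, $l\in[0,k]$ and $j=0,1$.

\begin{definition}
A solution on $[t_0,\infty)$, where $t_0\ge0$, is a function satisfying
$$
u(t)=e^{(t-t_0)\Delta}u(t_0)+\int_{t_0}^te^{(t-s)\Delta}F[u](s)\,ds,\qquad t\ge t_0.
$$
For $K\in[0,\infty]$, the class $\cS_K$ consists of the solutions, with any $t_0$, for which there is $t_1$ such that $\sup_{t\ge t_1}\E_k[u](t)<\infty$ for all finite $k\le K$.
\end{definition}

If $u$ is a solution, then $v=\hat u$ solves $v'=Lv+\cN(v)$, where $\cN(\hat w):=e^\tau\widehat{F[w]}$. Put $\epsilon(\tau):=e^\tau\omega(e^\tau-1)$. Condition $(F_\omega)$ gives $\cN(0)=0$ and
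\begin{equation}\label{Lip}
\|\cN(w_1)-\cN(w_2)\|_{Y_k}\le C_R\,\epsilon(\tau)\|w_1-w_2\|_{X_k}\quad\mbox{if }|w_i|+|\nabla w_i|\le R.
\end{equation}
Under $(F_A)$ we have $\epsilon(\tau)=e^{-\delta\tau}$. For $\gamma\ge0$ put
$$
\gamma^*(T):=\int_T^\infty\gamma(s)\,ds+\sup_{s\ge T}\gamma(s),\qquad b(\tau):=1+\tau^{-1/2}.
$$
Then $\int_T^\tau b(\tau-s)\gamma(s)\,ds\le2\gamma^*(T)$. Since $\omega$ is monotone and integrable, $t\omega(t)\to0$, and so $\epsilon^*(T)\to0$ as $T\to\infty$.

\subsection{Preliminaries}
\begin{lemma}\label{L1}
Let $k\ge0$, let $m$ be an integer with $-1\le m\le k$, and put $\kappa=\min\{k,m+1\}$.

{\rm(i)} For $\tau>0$, the norm of $S(\tau)Q_m$ is at most $Ce^{-\kappa\tau/2}$ on $X_k$ and on $Y_k$, and at most $Cb(\tau)e^{-\kappa\tau/2}$ from $Y_k$ to $X_k$.

{\rm(ii)} If $\theta\le k$, $\theta<m+1$ and $f\in Y_k$, then $e^{\theta\tau/2}\|S(\tau)Q_mf\|_{X_k}\to0$ as $\tau\to\infty$.
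\end{lemma}
{\bf Proof.} The operator $Q_m$ is bounded on $X_k$ and on $Y_k$. For $\tau\le1$, apply Young's inequality and $1+|\xi|\le(1+|\xi-y|)(1+|y|)$ to
$$
S(\tau)f=G(\cdot,1-e^{-\tau})*[e^{N\tau/2}f(e^{\tau/2}\,\cdot)].
$$
For $\tau\ge1$, let $\mathcal R(\xi,y)$ be $G(\xi-y,1-e^{-\tau})$ minus its Taylor polynomial of degree $m$ at $y=0$. Since the moments of $Q_mf$ vanish,
$$
S(\tau)Q_mf=\int\mathcal R(\cdot,e^{-\tau/2}\eta)\,(Q_mf)(\eta)\,d\eta.
$$
Uniformly in $\tau\ge1$, the norm $\|\mathcal R(\cdot,y)\|_{X_k}$ is at most $C|y|^{m+1}$ for $|y|\le1$ and at most $C|y|^k$ for $|y|\ge1$. Hence
$$
e^{\kappa\tau/2}\|\mathcal R(\cdot,e^{-\tau/2}\eta)\|_{X_k}\le C(1+|\eta|)^k,
$$
which gives (i). For fixed $\eta$ the norm on the left is $O(e^{-(m+1)\tau/2})$, so dominated convergence gives (ii). $\Box$

\begin{lemma}\label{L2}
Let $z$ solve $z'=Lz+f$ on $[T,\infty)$, with $z(T)\in X_k$. Whenever the limit exists, put $\ell_\alpha:=\lim_{\tau\to\infty}e^{|\alpha|\tau/2}\m_\alpha(z(\tau))$.

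{\rm(i)} Let $0\le\theta\le k$ and $\|f(\tau)\|_{Y_k}\le\gamma(\tau)e^{-\theta\tau/2}$, where $\gamma$ is bounded, integrable and tends to $0$. Then
$$
z=\sum_{|\alpha|\le\theta}\ell_\alpha\hat g_\alpha+o(e^{-\theta\tau/2})\quad\mbox{in }X_k.
$$

{\rm(ii)} Let $0<2\mu<k$, $r\ge0$ and $\|f(\tau)\|_{Y_k}\le Ce^{-\mu\tau}(1+\tau)^r$. Then, in $X_k$,
$$
Q_{[2\mu]}z=O(e^{-\mu\tau}\tau^r),\qquad z=\sum_{|\alpha|<2\mu}\ell_\alpha\hat g_\alpha+O(e^{-\mu\tau}\tau^{r'}),
$$
where $r'=r+1$ if $2\mu$ is an integer and $r'=r$ otherwise.
\end{lemma}
{\bf Proof.} For $|\alpha|\le k$ we have
\begin{equation}\label{mode}
e^{|\alpha|\tau/2}\m_\alpha(z(\tau))=e^{|\alpha|T/2}\m_\alpha(z(T))+\int_T^\tau e^{|\alpha|s/2}\m_\alpha(f(s))\,ds.
\end{equation}

(i) Let $m=[\theta]$. For $|\alpha|\le m$ the integral in \eqref{mode} converges, and its tail is at most $Ce^{-(\theta-|\alpha|)\tau/2}\gamma^*(\tau)$. This gives the expansion of $\Pi_mz$. For $T<T'<\tau-1$, Lemma~\ref{L1}(i) bounds $e^{\theta\tau/2}\|Q_mz(\tau)\|_{X_k}$ by
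$$
e^{\theta\tau/2}\|S(\tau-T)Q_mz(T)\|_{X_k}+\int_T^{T'}e^{\theta\tau/2}\|S(\tau-s)Q_mf(s)\|_{X_k}ds+C\gamma^*(T').
$$
The first two terms tend to $0$ as $\tau\to\infty$, by Lemma~\ref{L1} and dominated convergence. Now let $T'\to\infty$.

(ii) For $m=[2\mu]$ we have $\kappa>2\mu$, so Lemma~\ref{L1}(i) gives the bound for $Q_mz$. The integral in \eqref{mode} converges with tail $O(e^{-(\mu-|\alpha|/2)\tau}\tau^r)$ if $|\alpha|<2\mu$, and it is $O(\tau^{r+1})$ if $|\alpha|=2\mu$. $\Box$

\section{Large time behavior of solutions}
The next theorem says that the difference of two solutions behaves, to leading order, like a solution of the heat equation, and that every such behavior occurs.

\begin{theorem}\label{T0}
Assume $(F_\omega)$ and let $0\le K<\infty$.

{\rm(i)} Let $u$ be a solution on $[t_0,\infty)$ such that $u(t_0)\in L^1_K$ and $|\hat u|+|\nabla\hat u|$ is bounded. Then $\sup_{t\ge t_1}\E_K[u](t)<\infty$ for every $t_1>t_0$.

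{\rm(ii)} Let $u_1,u_2\in\cS_K$. Then either $\E_K[u_1-u_2]=o(t^{-K/2})$, or there are an integer $d\le K$ and $h\in E_d\setminus\{0\}$ such that $e^{d\tau/2}(\hat u_1-\hat u_2)\to h$ in $X_K$.

{\rm(iii)} Let $u\in\cS_\infty$, $d\in{\bf N}_0$ and $h\in E_d$. Then there is $u_1\in\cS_\infty$ such that $e^{d\tau/2}(\hat u_1-\hat u)\to h$ in every $X_k$.
\end{theorem}

For an integer $d\ge0$ put
$$
\mathcal K_{d,T}f(\tau):=\int_T^\tau S(\tau-s)Q_df(s)\,ds-\int_\tau^\infty S(\tau-s)\Pi_df(s)\,ds.
$$
This function solves $z'=Lz+f$ on $[T,\infty)$.

\begin{lemma}\label{L3}
Let $d\le k$ and $\kappa=\min\{k,d+1\}$. Let $\rho>0$ be such that $\rho e^{-d\tau/2}$ is nondecreasing and $\rho e^{-\kappa\tau/2}$ is nonincreasing. If $\rho\|f\|_{Y_k}\le\epsilon$ on $[T,\infty)$, then
$$
\rho\|\mathcal K_{d,T}f\|_{X_k}\le C\epsilon^*(T)\quad\mbox{on }[T,\infty),
$$
with $C$ independent of $\rho$ and $T$.
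\end{lemma}
{\bf Proof.} For $s\le\tau$ use $\rho(\tau)\le e^{\kappa(\tau-s)/2}\rho(s)$ and Lemma~\ref{L1}(i). For $s\ge\tau$ use $\rho(\tau)\le e^{-d(s-\tau)/2}\rho(s)$ and $\|S(\tau-s)\Pi_df\|_{X_k}\le Ce^{d(s-\tau)/2}\|f\|_{Y_k}$. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T0}.} (i) Put $\phi=|u|+|\nabla u|$. On a bounded time interval we have $G(x,t)+|\nabla G(x,t)|\le Ct^{-1/2}G(x,2t)$. Hence, on such an interval,
$$
\phi(t)\le C(t-t_0)^{-1/2}e^{2(t-t_0)\Delta}|u(t_0)|+C\int_{t_0}^t(t-s)^{-1/2}e^{2(t-s)\Delta}\phi(s)\,ds
$$
pointwise. The $n$-th iterate of this integral operator has kernel
$$
\frac{(C\sqrt\pi)^n}{\Gamma(n/2)}(t-s)^{n/2-1}e^{2(t-s)\Delta}.
$$
Since $\phi$ is bounded, iteration gives $\phi(t)\le C'(t-t_0)^{-1/2}e^{2(t-t_0)\Delta}|u(t_0)|$. So $\E_K[u]$ is locally bounded on $(t_0,\infty)$. By \eqref{Lip} and Lemma~\ref{L1}(i) with $m=-1$,
$$
\sup_{[T,T']}\|\hat u\|_{X_K}\le C\|\hat u(T)\|_{X_K}+C\epsilon^*(T)\sup_{[T,T']}\|\hat u\|_{X_K}.
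$$
Fix $T$ with $C\epsilon^*(T)\le1/2$ and let $T'\to\infty$.

(ii) For large $\tau$, the function $z=\hat u_1-\hat u_2$ solves $z'=Lz+f$ with $\|f\|_{Y_K}\le C\epsilon\|z\|_{X_K}$. We prove two implications, with all estimates in $X_K$.

(A) {\it If $z=O(e^{-\theta\tau/2})$ with $0\le\theta\le K$, then $e^{\theta\tau/2}z$ converges to an element of $E_\theta$.} This is Lemma~\ref{L2}(i), since the assumed bound forces $\ell_\alpha=0$ for $|\alpha|<\theta$.

(B) {\it If $z=o(e^{-d\tau/2})$ with an integer $0\le d<K$, then $z=O(e^{-\kappa\tau/2})$, where $\kappa=\min\{K,d+1\}$.} Here $\ell_\alpha=0$ for $|\alpha|\le d$, so \eqref{mode} gives
$$
z(\tau)=S(\tau-T)Q_dz(T)+\mathcal K_{d,T}f(\tau)
$$
for all large $T$. Put $\rho_j=\min\{e^{\kappa\tau/2},je^{d\tau/2}\}$. Then $Z_j:=\sup_{\tau\ge T}\rho_j\|z\|_{X_K}$ is finite, and Lemmas~\ref{L1} and~\ref{L3} give
$$
Z_j\le Ce^{\kappa T/2}\|z(T)\|_{X_K}+C\epsilon^*(T)Z_j
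$$
with $C$ independent of $j$ and $T$. Fix $T$ large and let $j\to\infty$ to obtain (B).

Starting from $\theta=0$, apply (A) and (B) alternately until the limit in (A) is nonzero or $\theta=K$. This proves (ii).

(iii) Put $v=\hat u$. On the ball $\sup_{\tau\ge T}e^{d\tau/2}\|z\|_{X_d}\le\|h\|_{X_d}+1$ consider the map
\begin{equation}\label{fix}
z\longmapsto e^{-d\tau/2}h+\mathcal K_{d,T}[\cN(v+z)-\cN(v)].
\end{equation}
By \eqref{Lip} and Lemma~\ref{L3} with $k=d$ and $\rho=e^{d\tau/2}$, it is a contraction of the ball into itself if $T$ is large. If $z$ is its fixed point, then $\hat u_1:=v+z$ defines a solution. Since $z(T)$ lies in the range of $\Pi_d$, part (i) gives $u_1\in\cS_\infty$. By \eqref{fix}, the numbers $\ell_\alpha$ of $z$, $|\alpha|\le d$, are the coordinates of $h$. So Lemma~\ref{L2}(i) gives $e^{d\tau/2}z\to h$ in $X_d$. Part (ii) with $K=k\ge d$ upgrades this to convergence in $X_k$. $\Box$

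\section{Main Theorems}
Throughout this section $0\le K<\infty$. By \eqref{norms}, each estimate of $\E_K$ below is an estimate in all $L^q$ norms with weights of order at most $K$, for the function and for its gradient.

We begin with the profiles of \cite{IK}. They are defined by $U_{-1}=0$ and
$$
U_n(t):=\sum_{|\alpha|\le K}M_\alpha(u(t),t)g_\alpha(t)+\int_0^te^{(t-s)\Delta}P_{[K]}(s)F[U_{n-1}](s)\,ds,\qquad n\ge0.
$$

\begin{theorem}\label{T1}
Assume $(F_A)$. Let $u\in\cS_K$ be a solution of \eqref{P} such that $\|u(t)\|_{L^1_K}$ is bounded on bounded time intervals. Then, for all $n\ge0$, we have $\sup_{t\ge0}\E_k[U_n](t)<\infty$ for every $k$, and
$$
\E_K[u-U_n](t)=o(t^{-K/2})+O(t^{-(n+1)\delta})\quad\mbox{as }t\to\infty.
$$
\end{theorem}

\begin{remark}\rm
The hypotheses of \cite[Theorem 4.1]{IK} imply those of Theorem~\ref{T1}. The bounds (3.3) and (3.4) assumed there give the conditions on $u$, by Theorem~\ref{T0}(i) with $t_0=1$.

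For $n\ge1$, it is assumed there that $F$ is continuous and satisfies the inequality in $(F_A)$ along any two functions $w$ with $\sup_{t>0}t^{N/2}(\|w\|_\infty+t^{1/2}\|\nabla w\|_\infty)<\infty$, with a constant depending on the pair. This implies our $(F_A)$. Otherwise, for some $R$, the inequality fails with constant $i$ at points $(x_i,t_i)$ and pairs $(y_i,\zeta_i)$, $(y_i',\zeta_i')$. By continuity, after enlarging $R$ and passing to a subsequence, the $t_i$ lie in disjoint open intervals contained in $(t_i/2,2t_i)$. On the $i$-th interval put
$$
w=\big(y_i+\zeta_i\cdot(x-x_i)\big)\,\chi\big((x-x_i)/\sqrt{1+t_i}\big),
$$
where $\chi\in C_c^\infty$ equals $1$ near $0$, and put $w=0$ at other times. Define $w'$ likewise. This pair violates the assumption.

For $n=0$, only $|F[u]|\le C(1+t)^{-A}(|u|+(1+t)^{1/2}|\nabla u|)$ is assumed there. Then $u$ solves a linear equation with measurable coefficients that satisfies $(F_A)$, and $U_0$ does not involve $F$.
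\end{remark}

Next we remove the dependence of the profiles on $u$. Let $c=(c_\alpha)_{|\alpha|\le K}$ be real constants, and put
$$
I_n:=\{\alpha:|\alpha|\le K,\ 2n\delta\le|\alpha|<2(n+1)\delta\},\qquad r_n:=\#\{i\in\{1,\dots,n\}:2i\delta\in{\bf N}_0\}.
$$
Define $W_n=W_n[c]$ by $W_{-2}=W_{-1}=0$, $D_n:=F[W_{n-1}]-F[W_{n-2}]$ and
\begin{equation}\label{Wn}
\begin{split}
W_n(t):={}&W_{n-1}(t)+\sum_{\alpha\in I_n}c_\alpha g_\alpha(t)+\int_0^te^{(t-s)\Delta}D_n(s)\,ds\\
&-\sum_{|\alpha|<2n\delta}\Big(\int_0^\infty M_\alpha(D_n(s),s)\,ds\Big)g_\alpha(t).
\end{split}
\end{equation}
Thus $W_n$ is computed from $F$ and $c$ by finitely many integrations.

\begin{theorem}\label{T2}
Assume $(F_A)$. The integrals in \eqref{Wn} converge for every $c$. For each $u\in\cS_K$ there is exactly one $c=c(u)$ such that
\begin{equation}\label{est2}
\E_K[u-W_n[c]](t)=o(t^{-K/2})+O\big(t^{-(n+1)\delta}(\log t)^{r_{n+1}}\big)\quad\mbox{for all }n\ge0.
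\end{equation}
In particular, the error is $o(t^{-K/2})$ as soon as $2(n+1)\delta>K$. Every $c$ equals $c(u)$ for some $u\in\cS_\infty$.
\end{theorem}

Under $(F_\omega)$ an iteration need not gain a power of $t$, so we use exact solutions as profiles. An example not covered by $(F_A)$ is $F=\lambda|u|^{2/N}u\,[\log(e+1/|u|)]^{-\beta}$ with $\beta>1$, for which $\omega(t)=(1+t)^{-1}[\log(e+t)]^{-\beta}$.

\begin{theorem}\label{T3}
Assume $(F_\omega)$. There are solutions $V_c\in\cS_\infty$, indexed by all $c=(c_\alpha)_{|\alpha|\le K}$ and depending only on $F$, $K$ and $c$, with the following properties.

{\rm(i)} For each $u\in\cS_K$ there is exactly one $c$ such that $\E_K[u-V_c]=o(t^{-K/2})$.

{\rm(ii)} If $d$ is the least $|\alpha|$ with $c_\alpha\ne c'_\alpha$, then
$$
\E_K\Big[V_c-V_{c'}-\sum_{|\alpha|=d}(c_\alpha-c_\alpha')g_\alpha\Big]=o(t^{-d/2}).
$$
\end{theorem}

The rates in Theorems~\ref{T1} and~\ref{T2} and the hypothesis of Theorem~\ref{T3} are sharp, in the following sense. Here $\asymp$ means that the ratio stays between two positive constants for large $t$.

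\begin{proposition}\label{Opt}
{\rm(a)} Let $F=0$ and let $\vartheta(t)>0$ tend to $0$. There is $\varphi\in L^1_K$ for which $\|u(t)-U_n(t)\|_1$ is not $O(\vartheta(t)t^{-K/2})$.

{\rm(b)} Let $A>1$, $F=(1+t)^{-A}e^{-|x|^2/(1+t)}u$ and $\varphi=h_0$. If $2(n+1)\delta\le K$, then $\|u(t)-U_n(t)\|_1\asymp t^{-(n+1)\delta}$.

{\rm(c)} Let $F=(1+t)^{-1}\partial_{x_1}u$, so that $\delta=1/2$ and $r_n=n$, and let $\varphi=h_0$. Then $\|u(t)-W_n(t)\|_1\asymp t^{-(n+1)/2}(\log t)^{n+1}$.

{\rm(d)} If $\int_0^\infty\omega\,dt=\infty$, the conclusion of Theorem~{\rm\ref{T3}} fails for $F=\omega(t)u$.
\end{proposition}

\section{Proof of Main Theorems}
We write $v=\hat u$ and $m=[K]$. We call $\theta$ {\it $n$-admissible} if $0\le\theta\le K$ and $\theta<2(n+1)\delta$. If $n\ge1$ and $\theta$ is $n$-admissible, then $\theta<\theta'+2\delta$ for some $(n-1)$-admissible $\theta'$.

\medskip\noindent
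{\bf Proof of Theorem~\ref{T1}.} We have
$$
\hat U_n=\Pi_mv+\int_0^\tau S(\tau-s)Q_m\cN(\hat U_{n-1})\,ds.
$$
The function $\Pi_mv$ is bounded in every $X_k$ on $[0,\infty)$. By \eqref{Lip}, Lemma~\ref{L1}(i) and induction, so is $\hat U_n$.

Put $z_n=v-\hat U_n$. For $n\ge0$ we have $\Pi_mz_n=0$, and $z_n$ has source $Q_m[\cN(v)-\cN(\hat U_{n-1})]$. For large $\tau$ its $Y_K$ norm is at most $Ce^{-\delta\tau}\|z_{n-1}\|_{X_K}$. Since $z_{-1}=v$ is bounded, Lemma~\ref{L2}(i) and induction give
\begin{equation}\label{weak1}
z_n=o(e^{-\theta\tau/2})\quad\mbox{in $X_K$ for every $n$-admissible $\theta$.}
\end{equation}

To reach the endpoint we use the fact that the profiles, unlike $u$, have more than $K$ moments. Put $y_n=\hat U_n-\hat U_{n-1}$ and fix $\nu$ with $K<2\nu<m+1$. We claim that
\begin{equation}\label{inc1}
y_n=O(e^{-\min\{n\delta,\nu\}\tau})\quad\mbox{in }X_{m+1}.
\end{equation}
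This holds for $n=0$. Let $n\ge1$ and $\mu=\min\{n\delta,\nu\}$. The source of $y_n$ is $Q_m[\cN(\hat U_{n-1})-\cN(\hat U_{n-2})]$, which is $O(e^{-\mu\tau})$ in $Y_{m+1}$ by the induction hypothesis. Since $\Pi_my_n=0$ and $[2\mu]\le m$, we have $y_n=Q_{[2\mu]}y_n$. So Lemma~\ref{L2}(ii) with $k=m+1$ gives \eqref{inc1}.

Finally choose $n'>n$ with $2(n'+1)\delta>K$, and write
$$
z_n=z_{n'}+y_{n+1}+\dots+y_{n'}.
$$
The theorem follows from \eqref{weak1} with $\theta=K$ and \eqref{inc1}. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T2}.} We first show that, for every $c$ and every $k$,
\begin{equation}\label{inc2}
\|\hat W_n-\hat W_{n-1}\|_{X_k}\le Ce^{-n\delta\tau}(1+\tau)^{r_n},\qquad\tau\ge0.
\end{equation}
This is clear for $n=0$. If it holds up to $n-1$, then \eqref{Lip} gives $\|e^\tau\hat D_n\|_{Y_k}\le Ce^{-n\delta\tau}(1+\tau)^{r_{n-1}}$. Apply Lemma~\ref{L2}(ii), with $\mu=n\delta$ and $k>2\mu$, to the Duhamel integral in \eqref{Wn}. By \eqref{mode}, its numbers $\ell_\alpha$ are the convergent integrals $\int_0^\infty M_\alpha(D_n(s),s)\,ds$, so the last sum in \eqref{Wn} cancels its leading terms. Since $|\alpha|\ge2n\delta$ on $I_n$, we obtain \eqref{inc2}. Summing \eqref{Wn} also shows that $\hat W_n$ has source $\cN(\hat W_{n-1})$.

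{\it Existence.} We choose $(c_\alpha)_{\alpha\in I_n}$ inductively so that
\begin{equation}\label{weak2}
v-\hat W_n=o(e^{-\theta\tau/2})\quad\mbox{in $X_K$ for every $n$-admissible $\theta$.}
\end{equation}
The function $W_n^0:=W_n-\sum_{\alpha\in I_n}c_\alpha g_\alpha$ involves only constants already chosen. The difference $z=v-\hat W_n^0$ has source $\cN(v)-\cN(\hat W_{n-1})$. By \eqref{weak2} for $n-1$, or by the boundedness of $v$ if $n=0$, Lemma~\ref{L2}(i) applies for every $n$-admissible $\theta$. It gives
$$
z=\sum_{|\alpha|\le\theta}\ell_\alpha\hat g_\alpha+o(e^{-\theta\tau/2}).
$$
If $|\alpha|\le K$ and $|\alpha|<2n\delta$, then $z=o(e^{-|\alpha|\tau/2})$ by \eqref{weak2} for $n-1$ and \eqref{inc2}, so $\ell_\alpha=0$. Hence \eqref{weak2} holds with
$$
c_\alpha:=\ell_\alpha=\lim_{t\to\infty}M_\alpha(u(t)-W_n^0(t),t),\qquad\alpha\in I_n.
$$
Now take $n'>n$ with $2(n'+1)\delta>K$. Then \eqref{est2} follows from \eqref{weak2} for $n'$ with $\theta=K$, and from \eqref{inc2} for $n+1,\dots,n'$.

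{\it Uniqueness.} Suppose that $c$ and $c'$ first differ at order $d$, and let $2i\delta\le d<2(i+1)\delta$. Then $W_i[c]-W_i[c']=\sum_{\alpha\in I_i}(c_\alpha-c_\alpha')g_\alpha$. By \eqref{inc2}, for all $n\ge i$,
\begin{equation}\label{tri}
\hat W_n[c]-\hat W_n[c']=\sum_{|\alpha|=d}(c_\alpha-c'_\alpha)\hat g_\alpha+o(e^{-d\tau/2}).
\end{equation}
This is not $o(e^{-K\tau/2})$, so $c(u)$ is unique.

{\it All values occur.} Let $d\le K$, and let $u$, $u_1$, $h$ be as in Theorem~\ref{T0}(iii). By \eqref{est2} and \eqref{tri}, the vector $c(u_1)-c(u)$ vanishes at orders below $d$, and at order $d$ it consists of the coordinates of $h$. Starting from $u=0$, we can therefore prescribe the constants of orders $0,1,\dots,m$ in turn. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T3}.} Put $V^{(-1)}=0$. For $d=0,\dots,m$, use Theorem~\ref{T0}(iii) to fix a solution $V^{(d)}\in\cS_\infty$, depending only on $(c_\alpha)_{|\alpha|\le d}$, such that
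$$
e^{d\tau/2}(\hat V^{(d)}-\hat V^{(d-1)})\to\sum_{|\alpha|=d}c_\alpha h_\alpha\quad\mbox{in every }X_k.
$$
Put $V_c=V^{(m)}$. Then (ii) holds, and it implies the uniqueness in (i).

Let $u\in\cS_K$, and suppose that the constants of order below $d\le m$ have been chosen so that $v-\hat V^{(d-1)}=o(e^{-(d-1)\tau/2})$ in $X_K$. For $d=0$ this is automatic. By Theorem~\ref{T0}(ii), $e^{d\tau/2}(v-\hat V^{(d-1)})$ converges to some $h\in E_d$, possibly $0$. Taking the coordinates of $h$ as $(c_\alpha)_{|\alpha|=d}$ gives $v-\hat V^{(d)}=o(e^{-d\tau/2})$. After the step $d=m$, the second alternative of Theorem~\ref{T0}(ii) is excluded for $u$ and $V_c$. So the first one holds. $\Box$

\medskip\noindent
{\bf Proof of Proposition~\ref{Opt}.} (a) Here $v-\hat U_n=Q_mS(\tau)\varphi$. Let $\varphi$ approach the unit point mass at $e^{\tau/2}e_1$. This shows that the norm of $Q_mS(\tau):L^1_K\to L^1$ is at least
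$$
(1+e^{\tau/2})^{-K}\|Q_mG(\cdot-e_1,1-e^{-\tau})\|_1.
$$
The last factor tends to $\|Q_mG(\cdot-e_1,1)\|_1>0$. The uniform boundedness principle gives (a).

(b) Here $\cN(w)=e^{-\delta\tau}Hw$ with $H=e^{-|\xi|^2}$, and $h_0\le v\le Ch_0$ by comparison. By Lemma~\ref{L2}(i), $z_{-1}=v\to\Psi_{-1}:=Mh_0$ in $X_{m+1}$ for some $M\ge1$. Since $z_n(0)=0$ for $n\ge0$,
$$
e^{(n+1)\delta\tau}z_n(\tau)=\int_0^\tau e^{(n+1)\delta s}S(s)Q_m\big[He^{n\delta(\tau-s)}z_{n-1}(\tau-s)\big]\,ds.
$$
Let $2(n+1)\delta\le K<m+1$. By Lemma~\ref{L1}(i) with $k=m+1$, dominated convergence and induction, this converges in $X_{m+1}$ to
$$
\Psi_n:=\int_0^\infty e^{(n+1)\delta s}S(s)Q_m[H\Psi_{n-1}]\,ds.
$$
In the sense of distributions, $-(L+(n+1)\delta)\Psi_n=Q_m[H\Psi_{n-1}]$. If $\Psi_n=0$, then $H\Psi_{n-1}$ is a polynomial times $h_0$. It is also $O(e^{-|\xi|^2})$, so $\Psi_{n-1}=0$. Since $\Psi_{-1}\ne0$, we conclude that $\Psi_n\ne0$.

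(c) Here $v=h_0(\xi+\tau e^{-\tau/2}e_1)$. For $c_0=1$ and all other $c_\alpha=0$, formula \eqref{Wn} gives
$$
\hat W_n=\sum_{i=0}^n\frac{(\tau e^{-\tau/2})^i}{i!}\,\partial_{\xi_1}^ih_0.
$$
Taylor's theorem shows that this $c$ is $c(u)$, and gives the claim.

(d) The mass of a solution is a constant times $\exp\int_0^t\omega\,ds$, so it vanishes on $\cS_0$. This contradicts Theorem~\ref{T3}(ii) with $d=0$. $\Box$

\section{Applications to nonlinear parabolic equations}
Put $f_p(y)=|y|^{p-1}y$ and
$$
\begin{array}{lll}
B=\lambda,&\delta=\frac N2(p-1)-1&\mbox{for \eqref{SH}},\\[3pt]
B=a\cdot\nabla,&\delta=\frac N2(p-1)-\frac12&\mbox{for \eqref{CD}}.
\end{array}
$$
In both cases $\delta>0$, and the equation becomes $v'=Lv+e^{-\delta\tau}Bf_p(v)$. We consider global solutions of the corresponding integral equations with
\begin{equation}\label{dec}
\varphi\in L^1_K\cap L^\infty,\qquad\|u(t)\|_\infty\le C(1+t)^{-N/2}.
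\end{equation}
For \eqref{CD} the decay estimate holds for all $\varphi\in L^1\cap L^\infty$ \cite[Proposition 1]{EZ}. For \eqref{SH} it holds, for instance, if $\lambda\le0$ or if $\varphi$ is small in $L^1\cap L^\infty$.

\subsection{Self-similar expansions of every order}
Let $\mathcal P$ be the algebra of smooth functions on $\R^N$ that grow at most polynomially, together with each derivative. Put $\cG:=h_0\mathcal P$, and let $\cG[\tau]$ be the space of polynomials in $\tau$ with coefficients in $\cG$. Put
$$
\Lambda:=\{i/2+n\delta:i,n\in{\bf N}_0\}=\{0=\mu_0<\mu_1<\cdots\}.
$$
Given $\Phi_\mu\in\cG[\tau]$, $\mu\in\Lambda$, with $\Phi_0=Mh_0$ and $M\ne0$, define $\Theta_\nu$ by the formal identity
\begin{equation}\label{formal}
f_p(M)h_0^p\sum_{i\ge0}\binom pi\Big(\sum_{\mu>0}e^{-\mu\tau}\frac{\Phi_\mu}{Mh_0}\Big)^i=\sum_{\nu\in\Lambda}e^{-\nu\tau}\Theta_\nu.
\end{equation}
If $p$ is an odd integer, we allow $M=0$ and use $(\sum_\mu e^{-\mu\tau}\Phi_\mu)^p$ as the left side. Put $\Theta_\nu=0$ for $\nu\notin\Lambda$. Each $\Theta_\nu$ is a finite sum involving only the $\Phi_\mu$ with $\mu\le\nu$. It belongs to $\cG[\tau]$, because $h_0^{p-1}\in\mathcal P$.

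\begin{theorem}\label{T4}
Let $K\ge0$ and let $u$ be a solution of \eqref{SH} or \eqref{CD} satisfying \eqref{dec}. Then $M=\lim_{t\to\infty}\int u\,dx$ exists. Assume that $M\ne0$ or that $p$ is an odd integer. Then there are unique $\Phi_\mu\in\cG[\tau]$, for $\mu\in\Lambda$ with $\mu\le K/2$, such that
$$
\varrho(x,t):=u(x,t)-\sum_{\mu\in\Lambda,\ \mu\le K/2}t^{-\frac N2-\mu}\,\Phi_\mu\Big(\frac x{\sqrt t},\log t\Big)
$$
satisfies
$$
t^{\frac N2(1-\frac1q)-\frac l2}\|(1+|x|)^l\varrho(t)\|_q=o(t^{-K/2}),\qquad q\in[1,\infty],\ l\in[0,K].
$$
For \eqref{SH} the same holds for $t^{1/2}\nabla\varrho$. Moreover, $\Phi_0=Mh_0$ and
\begin{equation}\label{rec}
\partial_\tau\Phi_\mu-(L+\mu)\Phi_\mu=B\Theta_{\mu-\delta}.
\end{equation}
If $\delta$ is irrational, no logarithms occur.
\end{theorem}

If $\varphi$ has moments of all orders, uniqueness turns Theorem~\ref{T4} into a full asymptotic series. The next lemma, proved in Section~7, shows that \eqref{rec} determines the terms up to $\binom{N+[K]}N$ constants.

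\begin{lemma}\label{L4}
Let $\mu\ge0$ and $\Psi\in\cG[\tau]$. The equation $\partial_\tau\Phi-(L+\mu)\Phi=\Psi$ has a solution in $\cG[\tau]$, unique up to an element of $E_{2\mu}$. If $2\mu\notin{\bf N}_0$, its degree in $\tau$ is at most that of $\Psi$.
\end{lemma}

\noindent
{\bf Proof of Theorem~\ref{T4}.} Applying the change of variables to $u(\cdot,t+1)$, we may take $v(\xi,\tau)=t^{N/2}u(\sqrt t\,\xi,t)$ with $t=e^\tau$. Let $X=X_K$ for \eqref{SH} and $X=Y_K$ for \eqref{CD}.

{\it Step 1: linear estimates.} Equation \eqref{CD} does not satisfy $(F_A)$ when $p<2$, so we keep its divergence form. For $f\in Y_K$ and $0\le m\le K$ we have
$$
S(\tau)\partial_if=e^{-\tau/2}\partial_iS(\tau)f,\qquad Q_m\partial_if=\partial_iQ_{m-1}f,
$$
where the moments of $\partial_if$ are defined by integration by parts. So Lemma~\ref{L1}(i) gives
$$
\|S(\tau)Q_m\partial_if\|_{Y_K}\le Cb(\tau)e^{-(m+1)\tau/2}\|f\|_{Y_K},\qquad-1\le m\le K.
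$$
Also $|\m_\alpha(\partial_if)|\le C\|f\|_{Y_K}$ for $|\alpha|\le K$. These are the only properties of the source used in the proof of Lemma~\ref{L2}(i). Thus, for both equations, that lemma holds in $X$ for sources $Bf$, under the same hypothesis on $\|f\|_{Y_K}$.

On bounded time intervals both equations give
$$
|u(t)|\le Ce^{2t\Delta}|\varphi|+C\int_0^t(t-s)^{-1/2}e^{2(t-s)\Delta}|u(s)|\,ds.
$$
The proof of Theorem~\ref{T0}(i), with $\phi=|u|$ and $Y_K$ in place of $X_K$, shows that $v$ is bounded in $Y_K$. For \eqref{SH}, Duhamel's formula on unit intervals then bounds $v$ in $X_K$ for $\tau\ge1$. Since $\mu_1=\min\{\delta,1/2\}$, Lemma~\ref{L2}(i) shows that $M$ exists and that
\begin{equation}\label{base}
v-Mh_0=o(e^{-\theta\tau/2})\quad\mbox{in $X$ for }0\le\theta\le K,\ \theta<2\mu_1.
\end{equation}

{\it Step 2: approximate solutions.} Let $w=\sum_{\mu\le\mu_j}e^{-\mu\tau}\Phi_\mu$, where $\Phi_0=Mh_0$ and the $\Phi_\mu\in\cG[\tau]$ satisfy \eqref{rec}. We claim that
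\begin{equation}\label{res}
w'-Lw-e^{-\delta\tau}Bf_p(w)=Br,\qquad\|r\|_{Y_K}=O(e^{-\sigma\tau})\mbox{ for all }\sigma<\mu_{j+1}.
\end{equation}
Let $M\ne0$. For every integer $n\ge p$,
$$
\Big|f_p(1+y)-\sum_{i<n}\binom piy^i\Big|\le C|y|^n\quad\mbox{for all }y\in\R.
$$
Indeed, this is Taylor's theorem for $|y|\le1/2$, and for $|y|\ge1/2$ each term is $O(|y|^n)$. Take $y=w/(Mh_0)-1$. Then $f_p(w)=f_p(M)h_0^pf_p(1+y)$ and $|y|\le C(1+|\xi|)^Ce^{-\mu_1\tau/2}$. The factor $h_0^p$ absorbs every power of $|\xi|$. Choosing $n$ with $n\mu_1/2\ge\mu_{j+1}$, we get
$$
f_p(w)=\sum_{\nu\le\mu_j}e^{-\nu\tau}\Theta_\nu+O(e^{-\sigma\tau})\quad\mbox{in $Y_K$ for all }\sigma<\mu_{j+1}.
$$
If $p$ is an odd integer, the same formula follows by expanding $w^p$. By \eqref{rec},
$$
w'-Lw=B\sum_{\nu+\delta\le\mu_j}e^{-(\nu+\delta)\tau}\Theta_\nu.
$$
Since $\Lambda+\delta\subset\Lambda$, the terms with $\nu+\delta>\mu_j$ have $\nu+\delta\ge\mu_{j+1}$. This proves \eqref{res}.

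{\it Step 3: induction.} For $\mu_j\le K/2$ we construct a sum $w_j$ as in Step~2 such that
\begin{equation}\label{ind}
v-w_j=o(e^{-\theta\tau/2})\quad\mbox{in $X$ for }0\le\theta\le K,\ \theta<2\mu_{j+1}.
\end{equation}
The case $j=0$ is \eqref{base}. Suppose that \eqref{ind} holds and $\mu_{j+1}\le K/2$. By Lemma~\ref{L4}, choose a solution $\Phi$ of \eqref{rec} with $\mu=\mu_{j+1}$, and put $z=v-w_j-e^{-\mu_{j+1}\tau}\Phi$. Then $z=O(e^{-\sigma\tau})$ in $X$ for all $\sigma<\mu_{j+1}$.

The function $f_p$ is Lipschitz on bounded sets, and $\mu_{j+1}+\delta\ge\mu_{j+2}$. Together with \eqref{res} for $j+1$, this shows that $z$ has a source $Bf$ with $\|f\|_{Y_K}=O(e^{-\sigma\tau})$ for all $\sigma<\mu_{j+2}$. By Step~1,
$$
z=\sum_{|\alpha|\le\theta}\ell_\alpha\hat g_\alpha+o(e^{-\theta\tau/2})\quad\mbox{for }0\le\theta\le K,\ \theta<2\mu_{j+2}.
$$
Here $|\alpha|/2\in\Lambda$, so $|\alpha|\le2\mu_{j+1}$. The decay of $z$ forces $\ell_\alpha=0$ for $|\alpha|<2\mu_{j+1}$. Adding $\sum_{|\alpha|=2\mu_{j+1}}\ell_\alpha h_\alpha$ to $\Phi$ preserves \eqref{rec} and gives \eqref{ind} for $j+1$.

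For the last $j$ with $\mu_j\le K/2$ we may take $\theta=K$, which is the stated estimate. The $\Phi_\mu$ are unique because a polynomial in $\tau$ that tends to $0$ vanishes. If $\delta$ is irrational and $2\mu\in{\bf N}_0$, then $\mu-\delta\notin\Lambda$, so $\Phi_\mu\in E_{2\mu}$. By Lemma~\ref{L4} and induction, all $\Phi_\mu$ then have degree $0$ in $\tau$. $\Box$

\subsection{Solutions of zero mass}
It is natural to ask whether Theorem~\ref{T4} holds without the condition on $M$. For \eqref{SH} it does not, even if we allow arbitrary exponents, rough profiles and a shift of the origin.

\begin{theorem}\label{T5}
Let $\lambda\ne0$, and suppose that $p>1+2/N$ is not an odd integer. Put $\Gamma=p(N+4)/2+N+2$. There is a solution $u$ of \eqref{SH}, satisfying \eqref{dec} for every $K$ and with $M=0$, that has the following property. For every $x_0\in\R^N$, $t_0\in\R$, $q\in[1,\infty]$ and every finite sum
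$$
\Sigma(x,t)=\sum_it^{-\nu_i}(\log t)^{j_i}\Phi_i(x/\sqrt t),\qquad\nu_i\in\R,\ j_i\in{\bf N}_0,\ \Phi_i\in L^1_{\rm loc},
$$
we have
$$
\limsup_{t\to\infty}\,t^\Gamma\|u(x_0+\cdot,t_0+t)-\Sigma(t)\|_q>0.
$$
\end{theorem}

The obstruction is the zero set of $u$. The function $f_p(u)$ is not smooth there, and in our example this set moves in the similarity variables.

\medskip\noindent
{\bf Proof.} Equation \eqref{SH} satisfies $(F_A)$ with $A=N(p-1)/2$. Apply Theorem~\ref{T0}(iii) to the zero solution with $d=1$ and $h=h_{e_1}$, and call the result $u^0$. The map \eqref{fix} preserves oddness in $\xi_1$, so $u^0$ is odd in $x_1$. Apply Theorem~\ref{T0}(iii) to $u^0$ with $d=4$ and $h=h_{4e_1}$, and call the result $u$.

Put $\gamma_1=\partial_{\xi_1}h_{e_1}(0)=h_0(0)/2$ and $\gamma_2=h_{4e_1}(0)=h_0(0)/32$. Locally uniformly in $x$,
$$
\partial_{x_1}u^0=t^{-\frac N2-1}(\gamma_1+o(1)),\qquad u-u^0=t^{-\frac N2-2}(\gamma_2+o(1)).
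$$
Since $u^0=0$ on $\{x_1=0\}$, it follows that
\begin{equation}\label{loc}
u(x,t)=t^{-\frac N2-1}\big[(\gamma_1+o(1))x_1+(\gamma_2+o(1))t^{-1}\big].
\end{equation}
Time translations preserve \eqref{loc}. After such a translation, $u$ satisfies \eqref{dec} for every $K$, and $M=0$.

Put $\tilde u=u(x_0+\cdot,t_0+\cdot)$ and $\varrho=\tilde u-\Sigma$, and suppose that $\|\varrho(t)\|_q=o(t^{-\Gamma})$. Let $\mathcal D=t\partial_t+\frac12x\cdot\nabla$ and $\mathsf P(\mathcal D)=\prod_i(\mathcal D+\nu_i)^{j_i+1}$. Then $\mathsf P(\mathcal D)\Sigma=0$. Since $(\partial_t-\Delta)\mathcal D=(\mathcal D+1)(\partial_t-\Delta)$, we get
\begin{equation}\label{ann}
\lambda\,\mathsf P(\mathcal D+1)f_p(\tilde u)=(\partial_t-\Delta)\mathsf P(\mathcal D)\varrho
\end{equation}
in the sense of distributions.

If the first coordinate $x_{0,1}$ of $x_0$ is nonzero, put $\beta=0$ and $\gamma_0=\gamma_1x_{0,1}$. Otherwise put $\beta=1$ and $\gamma_0=\gamma_2$. Substitute $x=R^{-\beta}y$ and $t=Rs$, which does not change the form of $\mathcal D$. By \eqref{loc}, as $R\to\infty$,
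$$
R^{\frac N2+1+\beta}\,\tilde u(R^{-\beta}y,Rs)\to w(y,s):=s^{-\frac N2-1}(\gamma_1y_1+\gamma_0s^{-\beta})
$$
locally uniformly in $\R^N\times(0,\infty)$. Multiply \eqref{ann} by $R^{p(N/2+1+\beta)}$ and pair it with a fixed test function of $(y,s)$. The right side is then
$$
R^{p(N/2+1+\beta)+2\beta+N\beta/q}\,o(R^{-\Gamma})=o(1).
$$
Hence $\mathsf P(\mathcal D+1)f_p(w)=0$.

In the coordinates $\eta=y/\sqrt s$ and $\sigma=\log s$ we have $\mathcal D=\partial_\sigma$. Since $f_p(w)$ is continuous, it solves an ordinary differential equation in $\sigma$ with constant coefficients for each fixed $\eta$. It is therefore smooth in $\sigma$. But for $\eta_1=-\gamma_0/\gamma_1$, the function
$$
w=\gamma_0e^{-(N/2+1)\sigma}(e^{-\beta\sigma}-e^{\sigma/2})
$$
has a simple zero at $\sigma=0$. So $f_p$ is smooth near $0$, which is false unless $p$ is an odd integer. $\Box$

\begin{remark}\rm
Theorem~\ref{T2} does apply to this solution and describes it to every order. Thus the integrals in \eqref{Wn} cannot in general be replaced by self-similar terms. We do not claim that $\Gamma$ is the least order at which the expansion fails, and we do not treat \eqref{CD} with $M=0$ unless $p$ is an odd integer.
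\end{remark}

\section{Appendix}
{\bf Proof of Lemma~\ref{L4}.} Put $m=[2\mu]$. The operators $\Pi_m$ and $Q_m$ preserve $\cG$. On the range of $\Pi_m$ the equation splits into scalar equations
$$
y'+(|\alpha|/2-\mu)y=\mbox{a polynomial}.
$$
Each has a polynomial solution, of no higher degree unless $|\alpha|=2\mu$.

It remains to solve the equation in $Q_m\cG$. Let $h_0\phi\in Q_m\cG$. By Mehler's formula, $S(s)(h_0\phi)=h_0\phi_s$, where
$$
\phi_s(\xi)=\int\phi\big(e^{-s/2}\xi+\sqrt{1-e^{-s}}\,\eta\big)h_0(\eta)\,d\eta.
$$
We claim that for every multi-index $\beta$ there is $C_\beta$ such that
\begin{equation}\label{OU}
|\partial^\beta\phi_s(\xi)|\le C_\beta e^{-(m+1)s/2}(1+|\xi|)^{C_\beta},\qquad s\ge0.
\end{equation}
For $|\beta|\ge m+1$ this follows by differentiating under the integral. For $|\beta|\le m$, the function $\partial^\beta h_0$ is $h_0$ times a polynomial of degree $|\beta|$, and the moments of $h_0\phi_s$ vanish up to order $m$. Integration by parts gives $\int h_0\,\partial^\beta\phi_s\,d\xi=0$, and so
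$$
\partial^\beta\phi_s(\xi)=\int\big[\partial^\beta\phi_s(\xi)-\partial^\beta\phi_s(\eta)\big]h_0(\eta)\,d\eta.
$$
The mean value theorem and descending induction on $|\beta|$ prove \eqref{OU}.

Since $2\mu<m+1$, estimate \eqref{OU} shows that $J:=\int_0^\infty e^{\mu s}S(s)\,ds$ maps $Q_m\cG$ into itself, and that $-(L+\mu)J=I$ there. The finite sum
$$
\sum_{i\ge0}(-1)^iJ^{i+1}\partial_\tau^iQ_m\Psi
$$
solves the equation with right side $Q_m\Psi$, and its degree is at most that of $\Psi$.

Finally, if $\Phi\in\cG[\tau]$ solves the homogeneous equation, then $z=e^{-\mu\tau}\Phi$ solves $z'=Lz$. Apply Lemma~\ref{L2}(i) with $\theta=2\mu$. The decay of $z$ gives $\ell_\alpha=0$ for $|\alpha|<2\mu$, so $\Phi$ converges to an element of $E_{2\mu}$ as $\tau\to\infty$. Being a polynomial in $\tau$, it equals that element. $\Box$

\end{document}
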